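\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\Depth}{\mathcal{D}}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\tcl}{tcl}

\title[The depth poset, one side at a time]{The depth poset of a filtered
Lefschetz complex, one side at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The depth poset of Edelsbrunner, Lipi\'nski, Mrozek and Soriano-Trigueros
records which birth-death pairs must be canceled before a given pair becomes
shallow. Their main theorem says that it is generated by two relations, each
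found by one matrix reduction. We give a short, self-contained proof over any
field. We split shallowness into a condition on a column and a condition on a
row, and treat each alone. The only tool is the expansion of the columns of the
boundary matrix in reduced columns: a cancellation deletes one summand and moves
no other pivot. The descriptions of the minimal elements, linear extensions and
down sets of the poset follow from the same lemma. The argument also shows that
each of the two relations governs a cancellation rule of its own.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Some birth-death pairs of a filtered complex can be seen in the boundary matrix
before any reduction. These are the pairs $(s,t)$ in which $s$ is the last facet
of $t$ and $t$ is the first cofacet of $s$. They are known as \emph{close}
\cite{DRS15}, \emph{apparent} \cite{Bau21}, or \emph{shallow} \cite{ELMS} pairs.
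Edelsbrunner, Lipi\'nski, Mrozek and Soriano-Trigueros \cite{ELMS} showed that
all birth-death pairs can be canceled one by one, each being shallow at its
turn. They defined the \emph{depth poset} $\Depth$ as the intersection of all
orders in which this can be done. Their main theorem \cite[Thms.~8.1
and~8.4]{ELMS} states that
\[
  \Depth=\tcl(R^\times\cup R^\circ),
\]
where $\tcl$ is the reflexive and transitive closure, the \emph{death relation}
$R^\times$ is computed by a column reduction, and the \emph{birth relation}
$R^\circ$ is computed by a row reduction.

\smallskip
The proof in \cite{ELMS} first develops the theory of the poset. It uses the
Morse complex to commute cancellations, connects any two cancellation orders by
transpositions, and shows by a case analysis that at most one shallow pair can
unblock a given pair. It then characterizes minimal elements and down sets, and
finally proves the two inclusions separately. Our proof needs none of these
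steps. We show that the column half of shallowness is controlled by $R^\times$
alone, by applying one linear map to one identity (Lemma~\ref{lem:cancel}).
Transposition gives the row half, and the theorem is the conjunction of the two.
The structure of the poset comes last, as a corollary. No result of \cite{ELMS}
is used.

\smallskip
The closest earlier work is that of Le\'skiewicz, Furmanek, Lipi\'nski and
Morozov \cite[Section~2]{LFLM26}. Working modulo~$2$, they observe that a pair
is shallow iff neither its column nor its row receives an addition in the
standard (lazy) reductions. They also prove that canceling a shallow pair
preserves the other additions. They take the preservation of the pairing and the
theorem above from \cite{ELMS}. Our Lemmas~\ref{lem:source} and~\ref{lem:cancel}
are one-sided versions of their two statements, and the shallow case modulo~$2$
should be credited to them. What we add is that half of the hypothesis suffices,
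over any field, and that the lemmas then give the pairing, the theorem and the
structure of the poset in a single induction.

The identity we use is the familiar decomposition $\Delta=RU$ \cite{CEM06}. Its
nesting property for the lazy reduction is in \cite{NiMo24}, and its link to the
death relation appears in \cite{ELMSZ26,LFLM26}. Birth-death pairs that satisfy
one half of shallowness are Bauer's \emph{emergent pairs} \cite{Bau21}. The
projection attached to a cancellation goes back to \cite{KMS98}.

\smallskip
Section~\ref{sec:2} illustrates the idea. Section~\ref{sec:3} contains the
definitions and two standard lemmas, with proofs. The argument itself is in
Section~\ref{sec:4}. Section~\ref{sec:5} derives the main theorem,
Section~\ref{sec:6} treats the algorithm, and Section~\ref{sec:7} concludes.

\section{Overview of the Main Results}
\label{sec:2}

The standard reduction writes the boundary of a death cell as its own reduced
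column plus multiples of some other reduced columns, all with later pivots.
These other summands are what hides the birth cell. Canceling a pair whose birth
cell is not hidden removes its reduced column from every such sum and leaves all
other pivots in place. So a birth cell becomes the last facet of its death cell
exactly when the other summands have been canceled
(Theorem~\ref{thm:oneside}). The same holds for rows, and a pair is shallow when
both have happened (Theorem~\ref{thm:main}).

\begin{example}[pentagon]
\label{ex:pentagon}
Take the pentagon of \cite[Ex.~2.4]{ELMS}, with coefficients modulo~$2$, edges
$a=AB$, $b=BC$, $c=CD$, $d=DE$, $e=EA$, and cells in the order
$E,B,A,C,D,c,b,a,d,e$. The birth-death pairs are $(D,c)$, $(C,b)$, $(A,a)$,
$(B,d)$. The columns $c,b,a$ are already reduced, while
\[
  \Delta d=\underbrace{(E+B)}_{r_d}+\underbrace{(B+C)}_{r_b}
          +\underbrace{(C+D)}_{r_c}.
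\]
Canceling $(D,c)$ removes the third summand, and the last facet of $d$ moves
from $D$ to $C$. Canceling $(C,b)$ removes the second summand, and the last
facet moves to $B$. Thus $R^\times$ has arcs from $(D,c)$ and $(C,b)$ to
$(B,d)$. Expanding the rows in the same way gives the arcs of $R^\circ$, from
$(D,c)$ to $(C,b)$, and from $(C,b)$ and $(A,a)$ to $(B,d)$.
\hfill$\Diamond$
\end{example}

\section{Preliminaries}
\label{sec:3}

\subsection{Lefschetz Complexes and Cancellations}

Fix a field $\F$. A \emph{Lefschetz complex} is a finite set $X$ of \emph{cells}
with integer dimensions, together with a matrix $\Delta\in\F^{X\times X}$ such
that $\Delta^2=0$, and $\Delta[x,y]\neq0$ only if $\dim y=\dim x+1$. If
$\Delta[x,y]\neq0$, then $x$ is a \emph{facet} of $y$ and $y$ is a
\emph{cofacet} of $x$. A \emph{chain} is a vector in $\F^X$. We identify cells
with unit vectors, so $\Delta y$ is column $y$.

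Let $s$ be a facet of $t$. To \emph{cancel} $(s,t)$ is to pass to
$X'=X\setminus\{s,t\}$ with
\begin{equation}
\label{eq:cancel}
  \Delta'[x,y]=\Delta[x,y]-\Delta[x,t]\,\Delta[s,t]^{-1}\Delta[s,y].
\end{equation}
Let $\pi\colon\F^X\to\F^{X'}$ be the linear map that subtracts from a chain the
multiple of $\Delta t$ that clears its coefficient at $s$, and then forgets the
coordinates $s$ and $t$. Then \eqref{eq:cancel} reads $\Delta'y=\pi\Delta y$.

\begin{lemma}[cancellations are quotients]
\label{lem:quotient}
Suppose the pairs in a set $S$ can be canceled one after another. The result,
denoted $X^S$ with matrix $\Delta^S$, is a Lefschetz complex with the homology
of $X$, and it depends only on $S$.
\end{lemma}

\begin{proof}
The map $\pi$ fixes the cells of $X'$, and its kernel is the acyclic subcomplex
spanned by $t$ and $\Delta t$. Hence $\Delta'$ is the boundary operator of the
quotient by this subcomplex, in the basis $X'$. The condition on dimensions is
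visible in \eqref{eq:cancel}. Iterating, $X^S$ is the quotient of $\F^X$ by the
span of all $t$ and $\Delta t$ with $(s,t)\in S$, with the remaining cells as
basis. This description involves no order.
\end{proof}

\subsection{Filters and Birth-death Pairs}

A \emph{filter} is an injective map $f\colon X\to\mathbb{R}$ that gives each
cell a larger value than its facets. From now on $X$ is filtered, and $x<y$
means $f(x)<f(y)$. The \emph{pivot} of a chain $v$, denoted $\low v$, is the
last cell with non-zero coefficient in $v$, and $\low 0=-\infty$. If non-zero
chains have distinct pivots, then the pivot of a linear combination of them is
the latest pivot among those that occur in it. In particular, they are linearly
independent.

A \emph{reduced form} of $\Delta$ is a family of chains $r_y$, $y\in X$, such
that $r_y-\Delta y$ is a combination of the columns before $y$, and the non-zero
$r_y$ have distinct pivots. Note that $\low r_y<y$. The \emph{birth-death pairs}
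are the elements of
\[
  \BD=\{(\low r_y,\,y)\mid r_y\neq0\}.
\]
We write $\varphi=(\varphi^\circ,\varphi^\times)$ for such a pair. A pair of
cells $(s,t)$ is \emph{column-shallow} if $s$ is the last facet of $t$,
\emph{row-shallow} if $t$ is the first cofacet of $s$, and \emph{shallow} if it
is both.

The \emph{dual} of $X$ has the same cells, the transposed matrix, and the
negated dimensions and filter. Reading $(s,t)$ as $(t,s)$ in the dual exchanges
column-shallow with row-shallow. By \eqref{eq:cancel}, dualizing commutes with
canceling. The following facts are standard \cite{Bau21,CEM06,dSMV11}.

\begin{lemma}[birth-death pairs]
\label{lem:pairs}
\leavevmode
\begin{itemize}
\item[(i)] $\BD$ does not depend on the reduced form, and the dual has the same
pairs, reversed.
\item[(ii)] No cell belongs to two birth-death pairs.
\item[(iii)] Every shallow pair is a birth-death pair.
\end{itemize}
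\end{lemma}

\begin{proof}
For each $t$, the $r_y$ with $y\le t$ span the same space as the $\Delta y$ with
$y\le t$.

(i) It follows that the number of pairs $(x,y)\in\BD$ with $x\ge s$ and $y\le t$
is the rank of the submatrix of $\Delta$ with rows $\ge s$ and columns $\le t$.
These numbers determine $\BD$, and rank is invariant under transposition.

(ii) It suffices to show that $s=\low r_t$ implies $r_s=0$. Since
$\Delta r_t=0$, column $s$ is a combination of earlier columns. So $r_s$ is a
combination of the $r_y$ with $y<s$, and it vanishes by independence.

(iii) If $(s,t)$ is shallow, then $s=\low\Delta t$, so $s=\low r_y$ for some
$y\le t$. All columns before $t$ vanish in row $s$, so $y=t$.
\end{proof}

\subsection{Shallow Orders and the Two Relations}

An ordering of $\BD$ is a \emph{shallow order} if the pairs can be canceled in
this order, each being shallow at its turn. Here every quotient inherits the
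order of the cells from $X$. \emph{Column-shallow} and \emph{row-shallow orders}
are defined in the same way. The \emph{depth poset} $\Depth$ is the intersection
of all shallow orders, viewed as relations on $\BD$.

Let $L_\varphi$ be the set of pairs born later than $\varphi$, and $E_\varphi$
the set of pairs that die earlier than $\varphi$. We will see that both sets can
be canceled. The \emph{death} and \emph{birth relations} on $\BD$ are
\begin{align*}
  R^\times&=\{(\varphi,\psi)\mid \psi^\circ<\varphi^\circ \text{ and }
     \Delta^{L_\varphi}[\varphi^\circ,\psi^\times]\neq0\},\\
  R^\circ&=\{(\varphi,\psi)\mid \varphi^\times<\psi^\times \text{ and }
     \Delta^{E_\varphi}[\psi^\circ,\varphi^\times]\neq0\}.
\end{align*}
These are the relations of \cite[Section~8.1]{ELMS} without the loops
$(\varphi,\varphi)$, which do not affect $\tcl$. The birth relation of $X$ is
the death relation of its dual.

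\section{Cancellation of Column-shallow Pairs}
\label{sec:4}

\subsection{Lazy Expansions}

We keep only the following information from the reduction of $\Delta$.

\begin{definition}[lazy expansion]
\label{def:lazy}
A \emph{lazy expansion} of $X$ consists of chains $r_y$, $y\in X$, the non-zero
ones having distinct pivots, a relation $\to$ on $X$, and non-zero scalars
$c_{xy}$, such that
\begin{equation}
\label{eq:expansion}
  \Delta y=r_y+\sum_{x\to y}c_{xy}\,r_x \qquad\text{for all } y\in X,
\end{equation}
and $x\to y$ implies $x<y$ and $\low r_y<\low r_x$.
\end{definition}

The standard reduction \cite{ELZ02} produces one. For each $y$ in increasing
order, start with $v=\Delta y$. While $v\neq0$ has the same pivot as some $r_x$
with $x<y$, subtract the multiple of $r_x$ that clears this entry, and record
$x\to y$. Then set $r_y=v$. Each step moves the pivot to an earlier cell, which
gives the required inequality.

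In any lazy expansion, the $r_y$ are a reduced form, by induction on $y$. If
$x\to y$, then $r_x\neq0$, so $x$ is a death cell. For $\varphi,\psi\in\BD$ we
draw an \emph{arc} $\varphi\to\psi$ if $\varphi^\times\to\psi^\times$. By
definition,
\begin{equation}
\label{eq:nesting}
  \varphi\to\psi \quad\text{implies}\quad
  \psi^\circ<\varphi^\circ<\varphi^\times<\psi^\times .
\end{equation}
A \emph{source} is a birth-death pair that no arc enters.

\begin{lemma}[sources]
\label{lem:source}
A birth-death pair is column-shallow iff it is a source.
\end{lemma}

\begin{proof}
Take $y=\psi^\times$ in \eqref{eq:expansion}. The right-hand side has pivot
$\psi^\circ$ if the sum is empty, and a later pivot otherwise.
\end{proof}

\subsection{Canceling a Source}

The next lemma is the main step of the proof.

\begin{lemma}[canceling a source]
\label{lem:cancel}
Let $X'$ be obtained by canceling a source $(s,t)$. Then $f$ restricts to a
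filter on $X'$, whose birth-death pairs are $\BD\setminus\{(s,t)\}$. Moreover,
$X'$ has a lazy expansion whose arcs are the old arcs between these pairs.
\end{lemma}

\begin{proof}
We have $r_t=\Delta t$ because $(s,t)$ is a source, and $r_s=0$ by
Lemma~\ref{lem:pairs}~(ii). Hence $\pi r_t=\pi r_s=0$, and applying $\pi$ to
\eqref{eq:expansion} gives
\begin{equation}
\label{eq:projected}
  \Delta'y=\pi r_y+\sum_{x\to y,\ x\in X'}c_{xy}\,\pi r_x
  \qquad\text{for all } y\in X'.
\end{equation}
The map $\pi$ fixes every chain whose pivot is before $s$. Since
$\low\Delta t=s$, it changes no coefficient after $s$, except that it forgets
the one at $t$. So $\pi$ preserves every pivot other than $s$ and $t$. By
Lemma~\ref{lem:pairs}~(ii), this gives $\low\pi r_y=\low r_y$ for all $y\in X'$.

Thus every term of \eqref{eq:projected} has its pivot before $y$, so $f$ is a
filter on $X'$. Furthermore, \eqref{eq:projected} is a lazy expansion of $X'$,
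with the same pivots and the same relation on the remaining cells as before.
\end{proof}

\subsection{Column-shallow Orders}

It remains to iterate.

\begin{theorem}[one side]
\label{thm:oneside}
Fix any lazy expansion of $X$.
\begin{itemize}
\item[(i)] An ordering of $\BD$ is column-shallow iff it puts $\varphi$ before
$\psi$ whenever $\varphi\to\psi$.
\item[(ii)] If $S$ is a prefix of such an ordering, then $X^S$ is filtered by
$f$, its birth-death pairs are $\BD\setminus S$, and it has a lazy expansion
whose arcs are the old arcs between these pairs.
\item[(iii)] The arcs are exactly the elements of $R^\times$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose a prefix $S$ of an ordering has been canceled, each pair being a source
at its turn. Then $X^S$ is as described in (ii), by Lemma~\ref{lem:cancel}. By
Lemma~\ref{lem:source}, the next pair is column-shallow in $X^S$ iff it is a
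source there, that is, iff all arcs that enter it start in $S$. Claims (i) and
(ii) follow by induction on the length of the prefix.

By \eqref{eq:nesting} and (i), the ordering by decreasing birth is
column-shallow, so (ii) applies to $S=L_\varphi$. In the lazy expansion of
$X^S$, the latest pivot is $\varphi^\circ$. Hence $r_{\varphi^\times}$ is the
only reduced column that is non-zero in row $\varphi^\circ$. Reading
\eqref{eq:expansion} in this row, we find for every $\psi$ born before $\varphi$
that $\Delta^S[\varphi^\circ,\psi^\times]\neq0$ iff $\varphi\to\psi$. By
\eqref{eq:nesting}, no other $\psi$ receives an arc from $\varphi$. This proves
(iii).
\end{proof}

\section{The Depth Poset}
\label{sec:5}

We now combine Theorem~\ref{thm:oneside} with its dual. The last claim below is
\cite[Thm.~8.1]{ELMS}.

\begin{theorem}[main theorem]
\label{thm:main}
Let $X$ be a filtered Lefschetz complex over a field. The shallow orders are
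exactly the linear orders on $\BD$ that contain $R^\times\cup R^\circ$. They
include the orderings by decreasing birth and by increasing death. Moreover,
$\Depth=\tcl(R^\times\cup R^\circ)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:oneside}, an ordering is column-shallow iff it contains
$R^\times$. By the same theorem for the dual, it is row-shallow iff it contains
$R^\circ$. This proves the first claim. Condition \eqref{eq:nesting} is
unchanged by dualizing, so it holds for the arcs of both relations. This proves
the second claim.

Every shallow order contains $\tcl(R^\times\cup R^\circ)$, and so does $\Depth$.
Conversely, suppose no directed path leads from $\varphi$ to $\psi$. In any
shallow order, move to the front all pairs from which $\psi$ can be reached,
including $\psi$, and keep their relative order. No arc enters this set from
outside, so the new order is again shallow. It puts $\psi$ before $\varphi$, so
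$(\varphi,\psi)\notin\Depth$.
\end{proof}

The properties of the poset from \cite[Section~7 and Cor.~8.2]{ELMS} can now be
read off.

\begin{corollary}[structure of the depth poset]
\label{cor:structure}
\leavevmode
\begin{itemize}
\item[(i)] The shallow orders are the linear extensions of $\Depth$, and their
prefixes, as sets, are the down sets of $\Depth$.
\item[(ii)] If $S$ is a down set, then $X^S$ is filtered by $f$, its birth-death
pairs are $\BD\setminus S$, and its depth poset is the restriction of $\Depth$.
\item[(iii)] The shallow pairs of this $X^S$ are the minimal elements of
$\BD\setminus S$. In particular, the shallow pairs of $X$ are the minimal
elements of $\Depth$, and a pair outside $S$ is shallow in $X^S$ iff $S$
contains all its predecessors.
\item[(iv)] Canceling all of $\BD$ leaves the zero matrix, so the unpaired cells
are a basis of the homology of the quotient, which is that of $X$.
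\item[(v)] Distinct comparable pairs are nested as in \eqref{eq:nesting}, and
their birth cells have the same dimension.
\end{itemize}
\end{corollary}

\begin{proof}
(i) This follows from Theorem~\ref{thm:main}, since the down sets of a finite
poset are the prefixes of its linear extensions.

(ii) By Theorem~\ref{thm:oneside} and its dual, $X^S$ has the stated filter and
pairs, and its two relations are the restrictions of $R^\times$ and $R^\circ$. A
directed path that starts outside a down set never enters it. So restriction
commutes with $\tcl$, and Theorem~\ref{thm:main} for $X^S$ gives the claim.

(iii) By Lemma~\ref{lem:pairs}~(iii), Lemma~\ref{lem:source} and its dual, the
shallow pairs of $X^S$ are its birth-death pairs that are sources of both
relations.

(iv) With no pairs left, all $r_y$ vanish, and so does the matrix by
\eqref{eq:expansion}. Now use Lemma~\ref{lem:quotient}.

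(v) It suffices to check this for an arc. Nesting is \eqref{eq:nesting}. Each
birth cell is a facet of its death cell in some quotient, and an arc makes the
birth cell of one pair a facet of the death cell of the other in some quotient.
So the dimensions agree.
\end{proof}

\section{Algorithm}
\label{sec:6}

Algorithm~1 of \cite{ELMS} repeats the following step while the matrix is
non-zero. It finds the first non-zero entry, $(s,t)$, of the last non-zero row,
records $(t,y)$ for every other non-zero entry $(s,y)$ of this row, and cancels
$(s,t)$. At the end, it outputs all $(\varphi,\psi)$ such that $\varphi$ and
$\psi$ were canceled and $(\varphi^\times,\psi^\times)$ was recorded.
Algorithm~2 is the same procedure applied to the dual. Algorithm~3 returns the
closure of the union of the two outputs. We recover \cite[Thm.~8.4]{ELMS}.

\begin{theorem}[correctness of the algorithm]
\label{thm:algorithm}
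Algorithms~1, 2 and~3 compute $R^\times$, $R^\circ$ and $\Depth$, respectively.
\end{theorem}

\begin{proof}
Suppose Algorithm~1 has so far canceled exactly the pairs in $L_\varphi$. This
holds at the start, with $\varphi$ the pair born last. By \eqref{eq:expansion}
for $X^{L_\varphi}$, all rows after $\varphi^\circ$ vanish. By
Theorem~\ref{thm:main}, $\varphi$ is shallow, so $\varphi^\times$ is the first
non-zero entry of row $\varphi^\circ$. The algorithm therefore cancels $\varphi$
next, and it records $(\varphi^\times,\psi^\times)$ iff
$(\varphi,\psi)\in R^\times$. By Corollary~\ref{cor:structure}~(iv), it stops
once all pairs are canceled. Duality gives the claim for Algorithm~2, and
Theorem~\ref{thm:main} gives it for Algorithm~3.
\end{proof}

By Theorem~\ref{thm:oneside}~(iii), one may equally well run the standard
reduction on $\Delta$ and on its dual, and note which columns are added to
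which. This is the form used in \cite{LFLM26}.

\section{Conclusion and Outlook}
\label{sec:7}

The two relations that generate the depth poset have separate meanings. The
linear orders that contain $R^\times$ are the column-shallow orders, and those
that contain $R^\circ$ are the row-shallow orders.

\smallskip
This bears on the question in \cite[Section~9.1]{ELMS} of which non-shallow
birth-death pairs can be canceled without disturbing the others. By
Lemma~\ref{lem:cancel} and its dual, one half of shallowness is enough. For
instance, $(C,b)$ in Example~\ref{ex:pentagon} is column-shallow but not
shallow, and canceling it first preserves the other three pairs. Sufficient
conditions of a different kind, which allow the filter to move, are given in
\cite{LFLM26}. We do not address whether any of these conditions is necessary.

\begin{thebibliography}{99}

\bibitem{Bau21}
U.~Bauer. Ripser: efficient computation of Vietoris--Rips persistence barcodes.
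\emph{J. Appl. Comput. Topol.} \textbf{5} (2021), 391--423.

\bibitem{CEM06}
D.~Cohen-Steiner, H.~Edelsbrunner and D.~Morozov. Vines and vineyards by
updating persistence in linear time. In \emph{Proc. 22nd Ann. Sympos. Comput.
Geom.}, 2006, 119--126.

\bibitem{DRS15}
O.~Delgado-Friedrichs, V.~Robins and A.~Sheppard. Skeletonization and
partitioning of digital images using discrete Morse theory. \emph{IEEE Trans.
Pattern Anal. Mach. Intell.} \textbf{37} (2015), 654--666.

\bibitem{dSMV11}
V.~de~Silva, D.~Morozov and M.~Vejdemo-Johansson. Dualities in persistent
(co)homology. \emph{Inverse Problems} \textbf{27} (2011), 124003.

\bibitem{ELZ02}
H.~Edelsbrunner, D.~Letscher and A.~Zomorodian. Topological persistence and
simplification. \emph{Discrete Comput. Geom.} \textbf{28} (2002), 511--533.

\bibitem{ELMS}
H.~Edelsbrunner, M.~Lipi\'nski, M.~Mrozek and M.~Soriano-Trigueros. The poset of
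cancellations induced by gradient dynamics in a filtered Lefschetz complex.
arXiv:2311.14364. Statement numbers refer to the version with this title.

\bibitem{ELMSZ26}
H.~Edelsbrunner, M.~Lipi\'nski, M.~Mrozek, M.~Soriano-Trigueros and F.~Zimin.
The depth poset under transpositions in the filter. In \emph{Proc. 42nd
Internat. Sympos. Comput. Geom.}, LIPIcs \textbf{367}, 2026, 41:1--41:18.

\bibitem{KMS98}
T.~Kaczynski, M.~Mrozek and M.~\'Slusarek. Homology computation by reduction of
chain complexes. \emph{Comput. Math. Appl.} \textbf{35} (1998), 59--70.

\bibitem{LFLM26}
J.~Le\'skiewicz, B.~Furmanek, M.~Lipi\'nski and D.~Morozov. Topological
simplification guided by forbidden regions. arXiv:2603.16416, 2026.

\bibitem{NiMo24}
A.~Nigmetov and D.~Morozov. Topological optimization with big steps.
\emph{Discrete Comput. Geom.} \textbf{72} (2024), 310--344.

\end{thebibliography}

\end{document}
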